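\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Bint}{\mathsf{2Int}}
\newcommand{\BintN}{\mathsf{N2Int^*}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Lit}{\mathsf{Lit}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\tri}{\triangleright}

\title{Rule formats in bilateral base-extension semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

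\begin{document}
\maketitle

\begin{abstract}
Bilateral base-extension semantics explains the connectives of $\Bint$ through atomic proof and refutation rules, and is known to be sound and complete when all such rules are admitted. We determine exactly which rules are needed. A \emph{format} is a class of atomic rules that contains the axioms and is closed under sign-preserving replacement of atoms. Every format is sound, and a format is complete if and only if it contains rules of four combinatorially described kinds. Equivalently, it is complete if and only if it fails to validate one fixed formula. Two rule schemata suffice, and one does not. Completeness then holds for all sets of premises that leave infinitely many atoms unused, a proviso that cannot be weakened to any finite number of atoms. We also show that formats yield exactly three logics closed under substitution: $\Bint$, its G\"odel--Dummett extension and its classical extension. The criterion and the trichotomy both specialize to Sandqvist's unilateral semantics.
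\end{abstract}

\section{Introduction}

Proof-theoretic semantics sets out to explain the logical constants by means of inferences in which they do not occur. In base-extension semantics these inferences are collected into \emph{bases}, and a formula is valid when every base supports it. The resulting logic therefore depends on a decision taken before any connective is mentioned: which shapes may an atomic rule have? Sandqvist obtained classical logic from rules that discharge nothing \cite{San09}, and intuitionistic logic from rules that may discharge atomic assumptions \cite{San15}. As Gheorghiu observes \cite{GheOp}, the thought that more bases make validity harder to attain does not by itself explain why precisely these two logics appear.

For a bilateralist, who takes proofs and refutations to be equally primitive, the decision has a further dimension, since one must also say how the two may interact. Barroso-Nascimento and Os\'orio \cite{BO} allow them to interact freely: any premise, discharged assumption or conclusion may be of either kind. They prove that the resulting semantics is sound and complete for Wansing's logic $\Bint$ \cite{Wan}. Their proof uses an atomic copy of each natural deduction rule, so it leaves open how much logical structure has to be present in the supposedly pre-logical bases.

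The aim of this paper is to answer that question exactly. Call a class of atomic rules a \emph{format} if it contains the axioms and is closed under sign-preserving replacement of atoms. Theorem~\ref{thm:complete} states that a format is complete for $\Bint$ if and only if it contains a rule leading from refutations to proofs, a rule leading from proofs to refutations, a rule that combines two pieces of information, and a rule that discharges in a sufficiently strong way. Each requirement is a finite combinatorial condition on a single rule. The theorem of \cite{BO} is the case of the largest format. Theorem~\ref{thm:three} then determines what else can happen. Validity in a format need not be closed under substitution, but when it is, the logic is $\Bint$, its G\"odel--Dummett extension or its classical extension. All three occur.

Earlier work treats particular classes of bases. Stafford, Piecha and Schroeder-Heister \cite{SPS} determine the logics given by two types of atomic system, and Gheorghiu \cite{GheSearch} characterizes support in finite programs of arbitrary level. Stafford and Nascimento \cite{SN} recover completeness for a different validity notion by quantifying over classes of bases. Other logics have been reached by changing the framework, as in the semantics for incompatible proofs and refutations of \cite{BOP} and the sequent-based semantics for Jankov's logic of \cite{BCP}. To our knowledge, neither a necessary and sufficient condition on atomic rules nor a classification of the resulting logics was available, even in the unilateral case.

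We borrow several ideas. Simulation bases are due to Sandqvist \cite{San15}, the use of maximal bases to Makinson \cite{Mak}, and the reading of the disjunction clause through a nucleus is found in \cite{PRR}. Detecting expressive weakness by closure properties of models is the method of Post \cite{Post} and Schaefer \cite{Sch}. Our metatheory is classical.

\subsection{Base-extension semantics}

Let $\At$ be a countably infinite set of atoms. Each atom $p$ gives two \emph{signed atoms}, $p^+$ (``$p$ is proved'') and $p^-$ (``$p$ is refuted''). We write $\Lit=\Lit^+\cup\Lit^-$ for the set of signed atoms and use $a,b,c,d,z$ for its members. Signs replace the single and double inference lines of \cite{BO}.

\begin{definition}[Rules and bases]
An \emph{atomic rule} is an expression $H\Rightarrow c$, where $c\in\Lit$ is the \emph{conclusion} and $H$ is a finite set of \emph{premises} $P\tri d$, with $P\subseteq\Lit$ finite and $d\in \Lit$. The members of $P$ are the assumptions discharged above $d$, and $\emptyset\tri d$ is abbreviated to $d$. A rule is an \emph{axiom} if $H=\emptyset$, and \emph{discharge-free} if every $P$ is empty. A \emph{base} is a set of rules.
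\end{definition}

\begin{definition}[Deducibility]
The relation $\vdash_\B$ is the least one such that $X\vdash_\B a$ whenever $a\in X$, and $X\vdash_\B c$ whenever $(H\Rightarrow c)\in\B$ and $X\cup P\vdash_\B d$ for every $P\tri d$ in $H$.
\end{definition}

Deducibility is monotone in $X$ and $\B$ and closed under cut, and each deduction uses finitely many assumptions and rules. We use $\alpha,\beta$ for \emph{$\Lit$-formulas}, which are built from signed atoms with $\top,\bot,\land,\lor,\to$. As usual, $\neg\alpha$ is $\alpha\to\bot$.

\begin{definition}[Support]\label{def:support}
Support of $\Lit$-formulas is given by Sandqvist's clauses:
\begin{enumerate}
\item $\Vdash_\B a$ iff $\vdash_\B a$;
\item $\Vdash_\B\top$ always, and $\Vdash_\B\bot$ iff $\Vdash_\B a$ for all $a\in\Lit$;
\item $\Vdash_\B\alpha\land\beta$ iff $\Vdash_\B\alpha$ and $\Vdash_\B\beta$;
\item $\Vdash_\B\alpha\to\beta$ iff $\alpha\Vdash_\B\beta$;
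\item $\Vdash_\B\alpha\lor\beta$ iff, for all $\C\supseteq\B$ and $a\in\Lit$, $\alpha\Vdash_\C a$ and $\beta\Vdash_\C a$ imply $\Vdash_\C a$;
\item for non-empty $\Sigma$, $\Sigma\Vdash_\B\alpha$ iff every $\C\supseteq\B$ that supports all members of $\Sigma$ supports $\alpha$.
\end{enumerate}
\end{definition}

\subsection{Syntax and bilateral validity for $\Bint$}

Formulas $\phi,\psi$ of $\Bint$ are built from $\At$ with $\top,\bot,\land,\lor,\to$ and the co-implication $\mapsfrom$. Their proof and refutation conditions are the following $\Lit$-formulas:
\[
\begin{array}{c|cccccc}
\chi&\top&\bot&\phi\land\psi&\phi\lor\psi&\phi\to\psi&\phi\mapsfrom\psi\\ \hline
\chi^+&\top&\bot&\phi^+\land\psi^+&\phi^+\lor\psi^+&\phi^+\to\psi^+&\phi^+\land\psi^-\\
\chi^-&\bot&\top&\phi^-\lor\psi^-&\phi^-\land\psi^-&\phi^+\land\psi^-&\psi^-\to\phi^-
\end{array}
\]
For $*\in\{+,-\}$, let $\Gamma;\Delta\Vdash^*_\B\phi$ mean $\Gamma^+\cup\Delta^-\Vdash_\B\phi^*$. Unfolding the table gives the bilateral support clauses of \cite{BO}, one by one.

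We write $\Gamma;\Delta\vdash^*\phi$ for deducibility in the system $\BintN$ of \cite{BO}. Its rules for $\phi$ with sign $*$ are the intuitionistic introduction and elimination rules for the main connective of $\phi^*$, where eliminations of disjunction and absurdity may have conclusions of either sign. Let $\alpha^\circ$ result from $\alpha$ by replacing each $p^+$ with $p$ and each $p^-$ with $\top\mapsfrom p$. The following is a form of Wansing's embedding of $\Bint$ in intuitionistic logic $\IPC$ \cite{Wan}.

\begin{proposition}\label{prop:embed}
$\Gamma;\Delta\vdash^*\phi$ iff $\Gamma^+\cup\Delta^-\vdash_{\IPC}\phi^*$. Moreover, every $\alpha$ is equivalent in $\IPC$ to $(\alpha^\circ)^+$.
\end{proposition}

\begin{proof}
The description of the rules gives the direction from left to right. It also shows, by induction on $\phi$, that $\phi$ with sign $*$ and $(\phi^*)^\circ$ with sign $+$ are interderivable. Since $\circ$ turns intuitionistic deductions into deductions of $\BintN$, the converse follows. Finally, $(\top\mapsfrom p)^+=\top\land p^-$.
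\end{proof}

We may therefore work with $\Lit$-formulas throughout. G\"odel--Dummett logic $\LC$ is $\IPC$ plus the schema $(\alpha\to\beta)\lor(\beta\to\alpha)$. Classical logic $\CL$ is $\IPC$ plus $\alpha\lor\neg\alpha$, or equivalently plus Peirce's law. Adding these schemata to $\BintN$ as proof axioms gives the \emph{G\"odel--Dummett} and \emph{classical extensions} of $\Bint$, which correspond to $\LC$ and $\CL$ as in Proposition~\ref{prop:embed}.

We use four standard facts \cite{CZ}. $\IPC$ has the disjunction property. Every consistent extension of $\IPC$ closed under modus ponens and substitution is included in $\CL$. $\LC$ consists of the formulas valid in all finite linearly ordered Heyting algebras \cite{Dum}. Finally, there are infinitely many pairwise inequivalent formulas in one variable in $\IPC$ \cite{Nis}.

\section{Bilateral semantics over rule formats}

\subsection{Basic definitions}

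A map $\sigma:\Lit\to\Lit$ is \emph{sign-preserving} if it sends $\Lit^+$ into $\Lit^+$ and $\Lit^-$ into $\Lit^-$. It need not be injective, and it may treat $p^+$ and $p^-$ independently.

\begin{definition}[Formats]
A \emph{format} is a set $\F$ of atomic rules that contains all axioms and is closed under sign-preserving maps. The format \emph{generated} by some rules is the least one containing them. An \emph{$\F$-base} is a subset of $\F$.
\end{definition}

From now on $\F$ is a format, ``base'' means $\F$-base, and the quantifiers of Definition~\ref{def:support} range over $\F$-bases. We write $\Sigma\Vdash_\F\alpha$, or $\Gamma;\Delta\Vdash^*_\F\phi$, when the corresponding relation holds in every base. The set of $\Lit$-formulas supported by every base is $L(\F)$. The semantics of \cite{BO} is that of the format of all rules.

\begin{definition}[Kinds of rules]\label{def:kinds}
Let $R$ be the rule $H\Rightarrow c$. A set $X\subseteq\Lit$ \emph{violates} $P\tri d$ if $P\subseteq X$ and $d\notin X$. It is \emph{$R$-closed} if it violates no premise of $R$. The rule $R$ is:
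\begin{enumerate}
\item a \emph{link} if some $X$ with $c\notin X$ is not $R$-closed while $X\cup N$ is $R$-closed, where $N$ is the set of all signed atoms whose sign is opposite to that of $c$. The \emph{sign} of the link is that of $c$;
\item \emph{combining} if there are $X,Y$, neither of them $R$-closed, such that $X\cup Y$ is $R$-closed and $c\notin X\cup Y$;
\item \emph{abstracting} if there are $X,Y$ such that $X$ and $X\cap Y$ are $R$-closed, $Y$ is not, and $c\in X\setminus Y$;
\item \emph{hypothetical} if there are $X\subseteq Y$ such that $X$ is $R$-closed, $Y$ is not, and $c\notin X$.
\end{enumerate}
A format is \emph{adequate} if it contains a positive link, a negative link, a combining rule and an abstracting rule. One rule may play several of these roles.
\end{definition}

Every abstracting rule is hypothetical. No discharge-free rule is hypothetical, since its closed sets are closed under supersets. A rule with at most one premise is not combining, since two sets violating the same premise have a union that violates it. A rule is not a link if in each premise $P\tri d$ the sign of $d$ is that of the conclusion. It follows that each of the rules
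\begin{equation}\label{eq:four}
p^-\Rightarrow q^+,\qquad p^+\Rightarrow q^-,\qquad p^+,q^+\Rightarrow r^+,\qquad (p^+\tri q^+)\Rightarrow q^+
\end{equation}
meets exactly one requirement of adequacy. For the last, take $X=\{q^+\}$ and $Y=\{p^+\}$.

If $\sigma$ is sign-preserving, then $X$ is $\sigma R$-closed iff $\sigma^{-1}X$ is $R$-closed. Hence, whenever $\sigma R$ is of one of the above kinds, so is $R$. Axioms are of none of these kinds, so adequacy can be checked on the generators of a format. Only the signed atoms occurring in a rule matter to the check.

The following auxiliary notion is a form of Kripke model. It will serve to show that signed atoms are not deducible.

\begin{definition}[Models]
A family $\V$ of subsets of $\Lit$ is a \emph{model} of a rule $R$ if every $V\in\V$ that omits the conclusion of $R$ is included in some $W\in\V$ that is not $R$-closed. We call $W$ a \emph{witness} for $V$. A model of a base is a model of all its rules, and $\Th(\V)$ is the base of all rules in $\F$ of which $\V$ is a model. A model is \emph{linear} if it is totally ordered by inclusion.

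A \emph{point} of $\B$ is a set $V$ such that $\{V\}$ is a model of $\B$. A \emph{theory} of $\B$ is a set $V$ such that $V\vdash_\B a$ implies $a\in V$. It is \emph{proper} if $V\neq\Lit$.
\end{definition}

\subsection{Basic lemmata}

\begin{lemma}\label{lem:atomic}
Support is preserved under extension of the base. For $X\subseteq\Lit$, we have $X\Vdash_\B a$ iff $X\vdash_\B a$.
\end{lemma}

\begin{proof}
The first claim follows by induction on formulas. For the second, add to $\B$ an axiom for each member of $X$. The result is an $\F$-base that supports $X$, and it derives $a$ iff $X\vdash_\B a$. This gives one direction, and cut gives the other.
\end{proof}

\begin{lemma}\label{lem:models}\
\begin{enumerate}
\item Every member of a model of $\B$ is a theory of $\B$.
\item The theories of $\B$ form a model of $\B$.
\item Every maximal proper theory of $\B$ is a point. If $\Vdash_\B\neg b$ and $X\nvdash_\B b$, then some point of $\B$ includes $X$ and omits $b$.
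\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction on the deduction of $X\vdash_\B c$ that every member $V\supseteq X$ of the model contains $c$. The case $c\in X$ is clear. Suppose the last rule is $H\Rightarrow c$ and $c\notin V$. A witness $W\supseteq V$ violates some $P\tri d$ in $H$. But $X\cup P\subseteq W$, so the induction hypothesis gives $d\in W$, a contradiction.

(2) Let $(H\Rightarrow c)\in\B$ and let $V$ be a theory omitting $c$. Then $V\cup P\nvdash_\B d$ for some $P\tri d$ in $H$. The theory generated by $V\cup P$ is a witness.

(3) The set $\Lit$ is closed for every rule. So the witnesses given by (2) are proper, and a maximal proper theory is its own witness. If $\Vdash_\B\neg b$, then $b\vdash_\B a$ for all $a$, so the proper theories are those omitting $b$. By Zorn's lemma, $X$ extends to a maximal one.
\end{proof}

In what follows, $T$ denotes a set consisting of one positive and one negative signed atom.

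\begin{lemma}\label{lem:link}
Suppose $\F$ contains a link of sign $*$. Let $b$ have sign $*$ and let $a$ have the opposite sign. For any $T$ there is a rule $R_{a,b}\in\F$ with conclusion $b$ such that:
\begin{enumerate}
\item $T\cup\{a\}\vdash_{\{R_{a,b}\}}b$;
\item $R_{a,b}$ has a premise $P\tri a$ with $P\subseteq T$.
\end{enumerate}
In particular, $\B\cup\{R_{a,b}\}$ supports $a\to b$ whenever $\B$ derives the members of $T$. Also, a family is a model of $R_{a,b}$ if each of its members includes $T$ and contains $b$ whenever it contains $a$.
\end{lemma}

\begin{proof}
Let $R$, $X$ and $N$ be as in the definition of a link. Let $\sigma$ send each member of $X$ to the member of $T$ with the same sign, send $N\setminus X$ to $a$, and send everything else to $b$. This map is sign-preserving. Put $R_{a,b}=\sigma R$.

Consider a premise $P\tri d$ of $R$. If $d\in X\cup N$, then $\sigma d\in T\cup\{a\}$. Otherwise $\sigma d=b$, and $b\in\sigma P$ because $X\cup N$ is $R$-closed. This proves (1). The set $X$ violates some premise $P\tri d$. Here $d\in N\setminus X$, again because $X\cup N$ is $R$-closed, and this proves (2). For the last claim, a member omitting $b$ omits $a$, and so is its own witness by (2).
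\end{proof}

\subsection{On the formulas validated by inadequate formats}

Each way of being inadequate imposes a closure property on models, and each closure property is expressed by a valid formula. For distinct atoms $p,q,o,t$, put
\begin{align*}
\tau_+&=\big((p^-\to q^+)\land\neg q^+\big)\to\bot,\qquad\qquad
\tau_-=\big((p^+\to q^-)\land\neg q^-\big)\to\bot,\\
\tau_0&=\Big(t^+\land t^-\land\neg o^+\land\big((p^+\land q^-)\to o^+\big)\land\big((q^-\to p^+)\to p^+\big)\Big)\to(\neg p^+\lor\neg q^-),
\end{align*}
and let $\tau=\tau_+\lor\tau_-\lor\tau_0$.

The formulas $\tau_+$ and $\tau_-$ are classically false when all signed atoms are false. The formula $\tau_0$ fails in the Kripke model whose root forces just $t^+,t^-$ and whose two leaves additionally force $p^+$ and $q^-$, respectively. By the disjunction property, $\tau\notin\IPC$.

\begin{lemma}\label{lem:tests}\
\begin{enumerate}
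\item If $\F$ contains no link of sign $*$, then $\tau_*\in L(\F)$.
\item If $\F$ contains links of both signs but is not adequate, then $\tau_0\in L(\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry, let $*$ be $-$. Suppose $\B$ supports $p^+\to q^-$ and $\neg q^-$ but not $\bot$. Then $\nvdash_\B q^-$, so by Lemma~\ref{lem:models}(3) some point $V$ omits $q^-$.

We claim that $V\cup\Lit^+$ is also a point. Let $R\in\B$ have its conclusion outside this set. The conclusion is then negative, and $V$ is not $R$-closed. Since $R$ is not a link, $V\cup\Lit^+$ is not $R$-closed either. So $V\cup\Lit^+$ is a theory containing $p^+$ and omitting $q^-$, contrary to $p^+\vdash_\B q^-$.

(2) Write $a=p^+$, $b=q^-$ and $T=\{t^+,t^-\}$, and let $\B$ support the antecedent of $\tau_0$. It suffices to show that $\B$ supports $\neg a$ or $\neg b$. Suppose it supports neither. Then $a\nvdash_\B o^+$ and $b\nvdash_\B o^+$, so there are points $V\ni a$ and $W\ni b$ that omit $o^+$. Since $a,b\vdash_\B o^+$, we have $b\notin V$ and $a\notin W$.

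\textbf{Case 1.} $\F$ has no combining rule. If $R\in\B$ has its conclusion outside $V\cup W$, then neither $V$ nor $W$ is $R$-closed, and hence neither is $V\cup W$. So $V\cup W$ is a point. It contains $a$ and $b$ but not $o^+$, a contradiction.

\textbf{Case 2.} $\F$ has no abstracting rule. We claim that $\{V\cap W,V\}$ is a model of $\B$. Let $R\in\B$ have conclusion $c\notin V\cap W$. If $c\notin V$, then $V$ is a witness for both members. Otherwise $c\in V\setminus W$, and $W$ is not $R$-closed. As $R$ is not abstracting, one of $V$ and $V\cap W$ is not $R$-closed, and it is a witness for $V\cap W$.

Both members include $T$ and omit $b$, so by Lemma~\ref{lem:link} they form a model of $\B\cup\{R_{b,a}\}$. This base supports $b\to a$ and $(b\to a)\to a$, so it derives $a$. But $a\notin V\cap W$, contrary to Lemma~\ref{lem:models}(1).
\end{proof}

\subsection{Soundness}

\begin{theorem}[Soundness]\label{thm:sound}
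For every format $\F$, if $\Sigma\vdash_\IPC\alpha$ then $\Sigma\Vdash_\F\alpha$. Hence $\Gamma;\Delta\vdash^*\phi$ implies $\Gamma;\Delta\Vdash^*_\F\phi$.
\end{theorem}

\begin{proof}
The sets of bases closed under extension form a complete Heyting algebra. In it, $E\leadsto E'$ is the set of bases all of whose extensions in $E$ lie in $E'$. Let $[\alpha]$ be the set of bases supporting $\alpha$, and put
\[
j(E)=\bigcap_{a\in\Lit}\big((E\leadsto[a])\leadsto[a]\big).
\]
This is a meet of nuclei, hence a nucleus, and it fixes every $[a]$. The fixed points of a nucleus form a Heyting algebra with the same top, meet and implication, with join $j(E\cup E')$ and with least element $j(\emptyset)$ \cite[II.2]{Joh}. Definition~\ref{def:support} says that $[\bot]=j(\emptyset)$, that $[\alpha\lor\beta]=j([\alpha]\cup[\beta])$, and that the other connectives are interpreted by top, meet and implication. So $\alpha\mapsto[\alpha]$ is a valuation in a Heyting algebra, and the result follows from the algebraic soundness of $\IPC$.
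\end{proof}

\subsection{Completeness}

The simulation bases of \cite{San15,BO} are not available here, since an adequate format need not contain the atomic copies of the logical rules. Instead, we let the signed atoms name the elements of a Heyting algebra and take all rules of $\F$ that are true under this naming.

\begin{lemma}[Simulation]\label{lem:sim}
Let $A$ be a countable Heyting algebra, and let $v:\Lit\to A$ map each of $\Lit^+$ and $\Lit^-$ onto $A$. Extend $v$ homomorphically to $\Lit$-formulas. Suppose that $\F$ contains links of both signs and that one of the following holds:
\begin{enumerate}
\item[(a)] $\F$ is adequate;
\item[(b)] $A$ is linearly ordered and $\F$ contains a hypothetical rule;
\item[(c)] $A$ has two elements.
\end{enumerate}
Then there is an $\F$-base $\U$ such that, for every $\alpha$, $\Vdash_\U\alpha$ iff $v(\alpha)=1$.
\end{lemma}

\begin{proof}
The \emph{value} of a premise $P\tri d$ is $\bigwedge v(P)\to v(d)$. A rule is \emph{true} if the meet of the values of its premises is below the value of its conclusion. Let $\U$ consist of the true rules of $\F$. By induction on deductions, $X\vdash_\U a$ implies $\bigwedge v(X)\le v(a)$ for finite $X$.

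\medskip\noindent\textbf{Step 1.} \emph{If $v(a)=1$ then $\vdash_\U a$, and if $v(a)\le v(b)$ then $a\vdash_\U b$.}

The first claim holds because $\F$ contains the axioms. For the second, choose $T$ with both members of value $1$. If $a$ and $b$ have opposite signs, then $R_{a,b}$ has a premise of value $v(a)$. It is therefore true, and Lemma~\ref{lem:link}(1) applies. If they have the same sign, pass through a signed atom of the opposite sign with value $v(a)$.

Signed atoms of equal value are thus interderivable. So we may write an element of $A$ in a deduction, meaning any signed atom with that value. Moreover, every assignment $\Lit\to A$ has the form $v\circ\sigma$ with $\sigma$ sign-preserving. Each assignment therefore determines an instance in $\F$ of any rule of $\F$.

\medskip\noindent\textbf{Step 2.} \emph{For $u,w\in A$, we have $u,w\vdash_\U u\land w$.}

In cases (b) and (c), $u\land w$ is $u$ or $w$. In case (a), take a combining rule $R$ with its sets $X,Y$, and put
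\[
m=u\land w,\qquad y=u\to m,\qquad x=y\to m.
\]
Assign $1$ to $X\cap Y$, $x$ to $X\setminus Y$, $y$ to $Y\setminus X$, and $m$ to all other signed atoms, including the conclusion.

The set $X$ violates some premise $P\tri d$, and $d\in Y\setminus X$ because $X\cup Y$ is $R$-closed. This premise has value at most $x\to y$. Symmetrically, some premise has value at most $y\to x$, which equals $x$. Since $(x\to y)\land x\le x\land y\le m$, the instance is true.

Every premise $P\tri d$ can be derived from $x,y$. Indeed, if $d\in X\cup Y$, then $d$ has value $1$, $x$ or $y$. Otherwise $d$ has value $m$, and so has some member of $P$, because $X\cup Y$ is $R$-closed. Hence $x,y\vdash_\U m$. As $u\le x$ and $w\le y$, Step~1 finishes the argument.

\medskip\noindent\textbf{Step 3.} \emph{For $\C\supseteq\U$, we have $\vdash_\C u\to w$ iff $u\vdash_\C w$.}

The direction from left to right follows from Steps 1 and 2, since $(u\to w)\land u\le w$. For the converse, assume $u\vdash_\C w$.

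In case (a), take an abstracting rule with its sets $X,Y$, and put $y=u\to w$. Assign $1$ to $X\cap Y$, $y$ to $X\setminus Y$, $u$ to $Y\setminus X$, and $u\land y$ to the rest. The conclusion receives $y$. A premise violated by $Y$ has value at most $u\to y=y$, so the instance is true.

Since $w\le y$, all four values are deducible from $u$ in $\C$. Consider a premise $P\tri d$. If $P\not\subseteq X$, then $P$ contains a signed atom of value at most $u$, so $d$ is deducible from $P$. If $P\subseteq X\cap Y$, then $d\in X\cap Y$ has value $1$. In the remaining case $P$ contains a signed atom of value $y$, and $d\in X$ has value $y$ or $1$. So the instance applies and gives $\vdash_\C y$.

In cases (b) and (c) we may assume $w<u$, since otherwise $u\to w=1$. Then $u\to w=w$. In case (c) we have $u=1$, and cut gives $\vdash_\C w$.

In case (b), take a hypothetical rule with its sets $X\subseteq Y$. Assign $1$ to $X$, $u$ to $Y\setminus X$, and $w$ to the rest. The conclusion receives $u$ or $w$. A premise violated by $Y$ has value at most $u\to w=w$, so the instance is true. In a premise $P\tri d$, either $P\subseteq X$ and $d$ has value $1$, or $P$ contains a signed atom of value at most $u$, from which all three values are deducible in $\C$. So $\C$ derives $u$ or $w$, and in either case it derives $w$.

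\medskip\noindent\textbf{Step 4.} \emph{For all $\C\supseteq\U$, we have $\Vdash_\C\alpha$ iff $\vdash_\C v(\alpha)$.}

We use induction on $\alpha$. The cases of signed atoms, $\top$ and $\bot$ follow from Step~1, and conjunction follows from Steps 1 and 2. For the other cases put $u=v(\alpha)$ and $w=v(\beta)$. By the induction hypothesis and Lemma~\ref{lem:atomic}, $\alpha\Vdash_\C\beta$ iff $u\vdash_\C w$. Step~3 then settles implication.

If $\Vdash_\C\alpha\lor\beta$, apply the clause for disjunction to a signed atom of value $u\lor w$. It is deducible from $u$ and from $w$, so $\vdash_\C u\lor w$. Conversely, let $\vdash_\C u\lor w$, and let $\D\supseteq\C$ satisfy $\alpha\Vdash_\D a$ and $\beta\Vdash_\D a$. By Step~3, $\D$ derives $u\to v(a)$ and $w\to v(a)$. The meet of these with $u\lor w$ is at most $v(a)$, so $\vdash_\D a$ by Steps 1 and 2.

\medskip
Finally, $\vdash_\U v(\alpha)$ iff $v(\alpha)=1$, which proves the lemma.
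\end{proof}

\begin{theorem}[Completeness criterion]\label{thm:complete}
For any format $\F$, the following are equivalent:
\begin{enumerate}
\item $\Gamma;\Delta\Vdash^*_\F\phi$ implies $\Gamma;\Delta\vdash^*\phi$ for all $*$, all $\phi$ and all finite $\Gamma,\Delta$;
\item the same holds for all $\Gamma,\Delta,\phi$ from which infinitely many atoms are absent;
\item $\tau\notin L(\F)$;
\item $\F$ is adequate.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). By Proposition~\ref{prop:embed}, Theorem~\ref{thm:sound} and $\tau\notin\IPC$, (1) implies (3). By Lemma~\ref{lem:tests}, (3) implies (4).

Assume (4), and let $\Gamma;\Delta\Vdash^*_\F\phi$ be as in (2). Let $Z$ be the set of atoms occurring in it, and put $\Sigma=\Gamma^+\cup\Delta^-$. Let $A$ be the countable Heyting algebra of $\Lit$-formulas over $Z$ modulo intuitionistic equivalence under the hypotheses $\Sigma$. Let $v$ send each signed atom over $Z$ to its class. As $\At\setminus Z$ is infinite, we can extend $v$ so that it maps both $\Lit^+$ and $\Lit^-$ onto $A$.

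The base $\U$ of Lemma~\ref{lem:sim} supports $\Sigma$, and so it supports $\phi^*$. Hence $v(\phi^*)=1$, that is, $\Sigma\vdash_\IPC\phi^*$. Proposition~\ref{prop:embed} gives $\Gamma;\Delta\vdash^*\phi$.
\end{proof}

We call a format \emph{complete} if it satisfies these conditions.

\begin{corollary}\label{cor:examples}\
\begin{enumerate}
\item Completeness of a format is decidable from a finite set of generators.
\item The format generated by the two rules
\[
p^-\Rightarrow q^+\qquad\text{and}\qquad (p^+\tri q^+),\,(q^+\tri p^+)\Rightarrow r^-
\]
is complete. No format generated by a single rule is complete.
\item The four rules in \eqref{eq:four} generate a complete format, and no three of them do.
\item A format is incomplete if all its rules have at most one premise. It is also incomplete if all its proof rules have only proofs as premises, whatever assumptions they discharge.
\end{enumerate}
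\end{corollary}

\begin{proof}
In (2), the first rule is a positive link. The second is a negative link (take $X=\{p^+\}$), is combining (take $X=\{p^+\}$, $Y=\{q^+\}$) and is abstracting (take $X=\{r^-\}$, $Y=\{p^+\}$). A single generator cannot be a link of both signs. The other claims follow from the remarks after Definition~\ref{def:kinds}.
\end{proof}

Thus bases never need to discharge a refutation assumption, although the refutation rule for $\mapsfrom$ does so. Nor do they need rules with three premises, as the elimination of disjunction would suggest.

Some proviso on infinite sets of premises is necessary, because $\At;\At\Vdash^+_\F\bot$ holds by definition while $\At;\At\nvdash^+\bot$. The completeness theorem of \cite{BO} is stated without one, but its proof presupposes enough unused atoms to name the compound subformulas. No finite stock of unused atoms suffices for all sequents, whatever the format.

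\begin{proposition}\label{prop:sharp}
For every format $\F$ and every cofinite $Z\subseteq\At$, there are $\Gamma,\Delta,\phi$ over $Z$ such that $\Gamma;\Delta\Vdash^+_\F\phi$ and $\Gamma;\Delta\nvdash^+\phi$.
\end{proposition}

\begin{proof}
Fix $p\in Z$ and let $K$ be the set of signed atoms over $Z\setminus\{p\}$. Consider the bases that derive every member of $K$. The \emph{reduct} of a rule with conclusion outside $K$ is obtained by deleting the premises $P\tri d$ with $d\in K$ and removing $K$ from the remaining sets $P$. There are only finitely many reducts, since $\Lit\setminus K$ is finite.

By induction on deductions, a base under consideration derives $a\notin K$ iff the set of its reducts does. If two such bases $\B,\B'$ have the same reducts and $\C\supseteq\B$, then $\B'\cup\C$ is an extension of $\B'$ with the same reducts as $\C$. By induction on formulas, $\B$ and $\B'$ therefore support the same formulas.

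Hence, among infinitely many pairwise inequivalent formulas in the variable $p^+$, there are two, $\alpha$ and $\beta$, such that $K,\alpha\Vdash_\F\beta$ and $K,\beta\Vdash_\F\alpha$. These are not both derivable in $\IPC$, as we see by substituting $\top$ for the members of $K$. Say the first is not. Take $\Delta=Z\setminus\{p\}$, $\Gamma=\Delta\cup\{\alpha^\circ\}$ and $\phi=\beta^\circ$.
\end{proof}

\subsection{Closure under substitution}

Proof-theoretic validity is not in general closed under substitution \cite{PSS}. Call $\F$ \emph{structural} if, for each sign $*$, the formulas $\phi$ with $\Vdash^*_\F\phi$ are closed under uniform substitution of formulas for atoms. We now determine the logics of structural formats.

\begin{lemma}\label{lem:struct}
$\F$ is structural iff $L(\F)$ is closed under substitution of $\Lit$-formulas for signed atoms.
\end{lemma}

\begin{proof}
Substituting $\psi$ for $p$ in $\phi$ amounts to substituting $\psi^+$ for $p^+$ and $\psi^-$ for $p^-$ in $\phi^*$. This gives the direction from right to left.

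Conversely, let $\F$ be structural and $\alpha\in L(\F)$. Sign-preserving permutations of $\Lit$ preserve $\F$, and hence $L(\F)$. So we may assume that no atom occurs in $\alpha$ with both signs. To replace $p^+$ by $\beta$, substitute $\beta^\circ$ for $p$ in $\alpha^\circ$. To replace $p^-$ by $\beta$, substitute $\beta^\circ\to\bot$ instead, noting that $(\beta^\circ\to\bot)^-$ is equivalent to $\beta$. Making these substitutions simultaneously gives a valid formula whose proof condition is equivalent to the required instance of $\alpha$.
\end{proof}

The main step is that a format validating weak excluded middle has linear countermodels. This is what excludes all logics strictly between $\IPC$ and $\LC$.

\begin{lemma}[Linearization]\label{lem:linear}
Suppose that $\F$ contains links of both signs and that $\neg\alpha\lor\neg\neg\alpha\in L(\F)$ for all $\alpha$. If a finite base derives the members of $T$ but does not derive $z$, then it has a linear model with a member omitting $z$.
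\end{lemma}

\begin{proof}
Call a partition $\Pi$ of $\Lit$ \emph{balanced} if it has finitely many blocks and each block contains signed atoms of both signs. A \emph{$\Pi$-base} is a base that derives the members of $T$ and in which any two members of a block are interderivable. Its theories are unions of blocks. By Lemma~\ref{lem:link}, if all members of $\V$ are unions of blocks and include $T$, then $\Th(\V)$ is a $\Pi$-base.

We first reduce the lemma to the case of $\Pi$-bases. Given a finite base $\B$ as in the statement, let $S$ be a finite set containing $z$, the members of $T$ and the signed atoms occurring in $\B$. Choose $\pi:\Lit\to S$ that fixes $S$ pointwise and whose fibres form a balanced partition $\Pi$. For a theory $W$ of $\B$, the set $\pi^{-1}W$ agrees with $W$ on $S$. So these sets form a model $\V$ of $\B$ with a member omitting $z$. Then $\Th(\V)$ is a $\Pi$-base that includes $\B$ and does not derive $z$.

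It therefore suffices to prove that, for balanced $\Pi$, every $\Pi$-base not deriving $z$ has a linear model with a member omitting $z$. We use induction on the number of blocks. With one block there is no such base. In general, extend the given base by Zorn's lemma to a base $\C$ that is maximal among those not deriving $z$. It has finitely many theories.

\medskip\noindent\textbf{Step 1.} \emph{$\C$ has a greatest proper theory $M$.}

Otherwise there are distinct maximal proper theories $M$ and $M'$. Let $\alpha$ be a conjunction of one signed atom from each block in $M$. Adding axioms for $M$ to $\C$ gives a base that supports $\alpha$ but not $\bot$. Adding axioms for $M'$ gives one that supports $\neg\alpha$ but not $\bot$, since everything is deducible from $M\cup M'$. So $\C$ supports neither $\neg\alpha$ nor $\neg\neg\alpha$.

An extension supporting either formula is then a proper extension, and derives $z$ by maximality. Thus $\neg\alpha\Vdash_\C z$ and $\neg\neg\alpha\Vdash_\C z$. The clause for $\neg\alpha\lor\neg\neg\alpha$ gives $\vdash_\C z$, a contradiction.

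By Lemma~\ref{lem:models}(3), $M$ is a point of $\C$. If $z\notin M$, then $\{M\}$ is the required model. So assume $z\in M$, and put $O=\Lit\setminus M$.

\medskip\noindent\textbf{Step 2.} \emph{Reducing the number of blocks.}

Let $\Pi'$ result from $\Pi$ by merging the blocks in $O$ with the block of $z$. For a proper theory $W$ of $\C$, put $W'=W\cup O$ if $z\in W$, and $W'=W$ otherwise. The map $W\mapsto W'$ preserves inclusion, and $W'\cap M=W$. Let $\W$ be the family of these sets. Then $\Th(\W)$ is a $\Pi'$-base that does not derive $z$.

By the induction hypothesis, $\Th(\W)$ has a linear model $\V$ with a member omitting $z$. The members of $\V$ are theories of $\Th(\W)$, hence unions of blocks of $\Pi$. So $\V$ is finite and has a largest member not including $M$. Choose a block $D\subseteq M$ of $\Pi$ disjoint from that member. Then
\begin{equation}\label{eq:D}
\text{every member of $\V$ either includes $M$ or is disjoint from $D$.}
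\end{equation}
Let $\rho$ be a sign-preserving map that fixes $M$ pointwise and sends $O$ into $D$.

\medskip\noindent\textbf{Step 3.} \emph{The linear family $\{V\cap M: V\in\V\}\cup\{M\}$ is a model of $\C$.}

Let $R\in\C$ have conclusion $c$. If $M$ is not $R$-closed, it is a witness for every member. So assume that $M$ is $R$-closed. Then $c\in M$, because $M$ is a point, and so $\rho R$ also has conclusion $c$.

We first check that $\rho R\in\Th(\W)$. Let $W'\in\W$ omit $c$. By Lemma~\ref{lem:models}(2), some theory $W_1\supseteq W$ violates a premise $P\tri d$ of $R$. This theory is proper, so $P\subseteq W_1\subseteq M$, and hence $d\in M$. Thus $P\tri d$ is also a premise of $\rho R$, and $W_1'\supseteq W'$ violates it.

Now let $V\in\V$ omit $c$. Since $\V$ is a model of $\rho R$, there are $V_1\supseteq V$ in $\V$ and a premise $P\tri d$ of $R$ with $\rho P\subseteq V_1$ and $\rho d\notin V_1$. As $\rho d\in M$, \eqref{eq:D} shows that $V_1$ is disjoint from $D$. So $P$ contains no member of $O$. Hence $P\subseteq M$ and $d\in M$, and $\rho$ fixes this premise. Therefore $V_1\cap M$ violates it and is a witness for $V\cap M$.

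This model has a member omitting $z$, which completes the induction.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\F_1$ be the format of all discharge-free rules. Let $\F_2$ be obtained by adding the rules $(a\tri b)\Rightarrow a$ for all $a,b\in\Lit$. Then $L(\F_1)=\CL$ and $L(\F_2)=\LC$.
\end{proposition}

\begin{proof}
Both formats contain links of both signs, and $(a\tri b)\Rightarrow a$ is hypothetical when $a\ne b$. A valuation falsifying a formula in a finite algebra can be made surjective on each sign by changing it outside that formula. So Lemma~\ref{lem:sim}(c) gives $L(\F_1)\subseteq\CL$, and Lemma~\ref{lem:sim}(b) gives $L(\F_2)\subseteq\LC$.

For the converse inclusions we must validate all instances of the two disjunctive schemata. It suffices to show that a base $\C$ that is maximal among those not deriving some $z$ supports one disjunct of each instance. Indeed, if both disjuncts entailed $z$ over a base not deriving $z$, a maximal such extension would then derive $z$.

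\textbf{The format $\F_1$.} The least theory $V$ of $\C$ is a point, since the rules are discharge-free. If $a\notin V$, then $\{V\}$ is also a model of each rule $a\Rightarrow b$, so by maximality these rules belong to $\C$. Thus every signed atom is equivalent over $\C$ to $\top$ or $\bot$. By Theorem~\ref{thm:sound} the same holds for every $\alpha$, so $\C$ supports $\alpha$ or $\neg\alpha$.

\textbf{The format $\F_2$.} We first show that a finite base $\B$ not deriving $z$ has a linear model with a member omitting $z$. Intersect the theories of $\B$ with a finite set containing $z$ and the signed atoms of $\B$. This gives a finite model $V_1,\dots,V_n$, which we list by non-increasing size. Put $Y_i=V_1\cap\dots\cap V_i$, so that $z\notin Y_n$.

Each $Y_i$ is closed under the discharge-free rules of $\B$, and so is its own witness for any such rule whose conclusion it omits. Next suppose that $((a\tri b)\Rightarrow a)\in\B$ and $a\notin Y_i$. Let $j\le i$ be least with $a\notin V_j$. A witness $V_k$ for $V_j$ contains $a$ and omits $b$. It properly includes $V_j$, so $k<j$. Then $Y_k$ contains $a$, omits $b$ and includes $Y_i$. So the $Y_i$ form the required model.

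Now let $a,b\in\Lit$. Every linear family is a model of $a\Rightarrow b$ or of $(a\tri b)\Rightarrow a$, because a member containing $a$ but not $b$ includes every member omitting $a$. It follows that $\C$ contains one of these two rules. Otherwise, by maximality, some finite $\B\subseteq\C$ would derive $z$ after the addition of either rule, contrary to the linear model just constructed for $\B$.

If $\C$ contains the first rule, then $a\to b$ is equivalent to $\top$ over $\C$. If it contains the second, then $a\to b\Vdash_\C a$. In that case $b\Vdash_\C a$, and $a\to b$ is equivalent to $b$. As for $\neg a$, it is equivalent to $\top$ if $a\vdash_\C b$ for all $b$. If instead $a\nvdash_\C b$ for some $b$, then $\neg a\Vdash_\C a\to b\Vdash_\C a$, so $\neg a$ is equivalent to $\bot$.

Thus $\Lit\cup\{\top,\bot\}$ is linearly preordered by $\Vdash_\C$ and is closed, up to equivalence over $\C$, under all connectives. Hence $\C$ supports $\alpha\to\beta$ or $\beta\to\alpha$ for all $\alpha,\beta$.
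\end{proof}

\begin{theorem}[Trichotomy]\label{thm:three}
The logics of structural formats are exactly $\Bint$, its G\"odel--Dummett extension and its classical extension. More precisely, if $\F$ is structural, then
\[
L(\F)=\begin{cases}\IPC&\text{if $\F$ is adequate,}\\ \CL&\text{if $\F$ contains no hypothetical rule,}\\ \LC&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
All three logics occur, by Theorems~\ref{thm:sound} and \ref{thm:complete}, Proposition~\ref{prop:exist} and Lemma~\ref{lem:struct}.

Let $\F$ be structural and put $L=L(\F)$. This set includes $\IPC$ and is closed under modus ponens and substitution. It omits $\bot$, since the empty base derives nothing. So $L\subseteq\CL$. In particular $\tau_+,\tau_-\notin L$, so $\F$ contains links of both signs by Lemma~\ref{lem:tests}(1).

If $\F$ is adequate, then $L=\IPC$ by Theorem~\ref{thm:complete}. Assume that it is not. Then $\tau_0\in L$ by Lemma~\ref{lem:tests}(2). In $\tau_0$, substitute $\top$ for $t^+$ and $t^-$, $\bot$ for $o^+$, $\neg\neg\alpha$ for $p^+$, and $\neg\alpha$ for $q^-$. The antecedent becomes a theorem of $\IPC$, so $\neg\alpha\lor\neg\neg\alpha\in L$ for all $\alpha$. Hence Lemma~\ref{lem:linear} applies.

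Put $a=p^+$, $b=q^-$ and $T=\{t^+,t^-\}$. We claim that every base deriving the members of $T$ supports $(a\to b)\lor(b\to a)$. Suppose that such a base $\B$ satisfies $a\to b\Vdash_\B z$ and $b\to a\Vdash_\B z$, but does not derive $z$. By Lemma~\ref{lem:link}, some finite $\B_0\subseteq\B$ derives the members of $T$ and derives $z$ after the addition of either $R_{a,b}$ or $R_{b,a}$.

By Lemma~\ref{lem:linear}, $\B_0$ has a linear model with a member omitting $z$. All its members include $T$. By linearity, either every member containing $a$ contains $b$, or every member containing $b$ contains $a$. So it is also a model of $R_{a,b}$ or of $R_{b,a}$, contrary to Lemma~\ref{lem:models}(1). This proves the claim, and substitution gives $\LC\subseteq L$.

If $\F$ contains a hypothetical rule, Lemma~\ref{lem:sim}(b) gives $L\subseteq\LC$, as in Proposition~\ref{prop:exist}. So $L=\LC$.

Suppose finally that $\F$ contains no hypothetical rule. If a theory omits the conclusion of a rule of its base, it has a witness, and so it cannot itself be closed for that rule. Thus every theory is a point. Let $\B$ derive the members of $T$ and support $(a\to b)\to a$. Then $\B\cup\{R_{a,b}\}$ derives $a$. If the least theory $V$ of $\B$ omitted $a$, then $\{V\}$ would be a model of this base, which is impossible. So $\vdash_\B a$. Substitution gives Peirce's law, and $L=\CL$.
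\end{proof}

The unilateral case follows. A \emph{unilateral format} is a set of unsigned atomic rules that contains the axioms and is closed under all maps $\At\to\At$. The definitions of combining and abstracting rules do not mention signs, so they apply unchanged.

\begin{corollary}\label{cor:uni}
Sandqvist's semantics over a unilateral format is complete for $\IPC$ iff the format contains a combining rule and an abstracting rule. In particular, the single rule $(p\tri q),(q\tri p)\Rightarrow r$ generates a complete format. The substitution-closed logics of unilateral formats are exactly $\IPC$, $\LC$ and $\CL$.
\end{corollary}

\begin{proof}
A bijection between $\At$ and $\Lit$ identifies unilateral formats with those formats that are closed under all maps $\Lit\to\Lit$, and it preserves validity. These include $\F_1$, $\F_2$ and the format of all rules.

Suppose such a format contains a combining rule with sets $X,Y$. Rename the signed atoms of this rule injectively, so that those in $Y\setminus X$ receive one sign and all others receive the opposite sign. The result is a link, and we can obtain either sign in this way. Now apply Theorems~\ref{thm:complete} and~\ref{thm:three} and Lemma~\ref{lem:struct}.
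\end{proof}

\section{Conclusion}

The completeness of bilateral base-extension semantics does not require bases to contain copies of the logical rules. It requires passage from proofs to refutations, passage in the opposite direction, a way of combining information and a sufficiently strong way of discharging it. These four requirements are independent and jointly sufficient, and the failure of any of them is revealed by the single formula $\tau$. Discharge as such is not enough: the rules $(a\tri b)\Rightarrow a$, added to the discharge-free ones, yield G\"odel--Dummett logic. That logic is the only one closed under substitution that a format can place strictly between the two logics found by Sandqvist.

These results concern classes of bases obtained by restricting the shape of rules that discharge atoms. They do not cover classes defined by a consistency condition or by requiring certain rules in every base, nor rules that discharge other rules. Whether the trichotomy persists for formats of such higher-level rules is left open.

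\end{document}
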